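\documentclass[preprint,aps,pre,amsmath,amssymb]{revtex4}

\begin{document}
\title{Sideband stability of the mixed states between travelling and standing
vortex waves in the Taylor-Couette system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross-spirals transfer stability between spiral vortices and ribbons when the
axial wavelength is prescribed. We release the wavelength and derive their
sideband spectrum from the Navier-Stokes equations, near a generic point where
spirals and ribbons exchange stability at onset. In an unbounded annulus
without net axial flow, every cross-spiral near such a point is unstable,
whatever its wavelength and amplitude ratio. Mixed states can be stable if
their two constituent waves have different wavelengths. We obtain their
stability boundaries, a lower bound for the wave number splitting, and the
system length above which unstable states break up.
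\end{abstract}

\maketitle

Between counter-rotating cylinders, travelling spiral vortices (SPI)
\cite{abbreviations} and axially standing ribbons (RIB) bifurcate together out
of circular Couette flow (CCF) \cite{CI94}. When their cubic saturation
coefficients nearly agree, they are joined by a branch of mixed states
\cite{K86,GR87}. Pinter, L\"ucke, and Hoffmann found these cross-spirals
(CR-SPI) to be stable in axially periodic simulations \cite{PLH06}, and also
found oscillating cross-spirals (O-CR-SPI) \cite{PLH07}. After varying the
imposed wavelength $\lambda$ they concluded that both should be observable for
$1.3\lesssim\lambda\lesssim1.4$ \cite{PLH08}.

In a long annulus, however, the wavelength can vary along the axis. The
resulting sideband instabilities have been studied for standing waves with
cubic Ginzburg-Landau equations \cite{CFT85,KD90,RK00}. The closest work is
that of Riecke and Kramer \cite{RK00}, who showed that standing waves are
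easily destabilized near the transition to travelling waves. Bian and Iooss
\cite{BI26} recently derived coupled equations for azimuthal modulations of
SPI and RIB in a narrow gap, again at fixed $\lambda$. Cubic equations do not
resolve the CR-SPI branch, and we know of no sideband analysis of it.

Here we show that the $\lambda$-dependence of the stability exchange, the
effect reported in \cite{PLH08}, itself destabilizes the whole CR-SPI branch.
We then determine which mixed states are stable instead. We use an exact
reduction of the Navier-Stokes equations (NSE) and of their linearization, in
the manner of Mielke \cite{M97}, so that no amplitude equation is truncated.

{\it Structures} ---
The annulus is axially unbounded and the net axial flux vanishes, as it does
between lids \cite{flux}. We consider flows that depend on the radius $r$ and,
$2\pi$-periodically, on the phases
\begin{equation}\label{phases}
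\theta_A=M\varphi+k_Az-\omega_At,\qquad \theta_B=M\varphi-k_Bz-\omega_Bt,
\qquad k_{A,B}=k\pm q .
\end{equation}
For $M\neq0$ they are periodic on a lattice in the $\varphi$-$z$ plane and
steady in a comoving frame, whether or not $k_A/k_B$ is rational. Let $A$ and
$B$ be the amplitudes of the critical modes $\zeta_A\propto e^{i\theta_A}$ and
$\zeta_B\propto e^{i\theta_B}$. In ({\em i}) SPI one amplitude vanishes. The
{\em two-wave states}, with $AB\neq0$, are ({\em ii}) RIB, with $q=0$ and
$|A|=|B|$, ({\em iii}) CR-SPI, with $q=0$ and $|A|\neq|B|$, and ({\em iv})
detuned cross-spirals, with $q\neq0$.

Perturbations have the form $e^{st+i\nu\varphi+i\kappa z}
V(r,\theta_A,\theta_B)$, where the integer $\nu$ and the real $\kappa$ are
taken modulo the wave vectors of the pattern. A state is called unstable if
some perturbation grows, and stable if all decay except for the phase shifts.

{\it Control and order parameters} ---
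The control parameters are the Reynolds numbers $R=(R_1,R_2)$ of the two
cylinders. As order parameters we take
\begin{equation}
x=|A|^2,\quad y=|B|^2,\quad S=\frac{x+y}{2},\quad D=\frac{x-y}{2},\quad
m=\frac DS .
\end{equation}
Let $\sigma$, $b$, $c$ be the coefficients, depending on $k$ and $R$, of the
Landau equation $\dot A=(\sigma-bx-cy+\dots)A$. We write $\mu=\sigma_r$, where
indices $r,i$ denote real and imaginary parts. We work near an
{\em exchange point} $(k_0,R^0)$ with the following properties.

(H1) The only modes of CCF at $R^0$ that do not decay are
$e^{i(M\varphi\pm k_0z-\omega_0t)}$, with $M,k_0>0$, and their conjugates.
Their eigenvalue is simple, and
\begin{equation}
\sigma(k_0+p,R^0)=-i\omega_0-ivp-dp^2+O(p^3)
\end{equation}
with a real group velocity $v\neq0$ and $d_r>0$.

(H2) $b_r=c_r>0$. We scale the amplitudes so that $b_r=c_r=1$.

(H3) The numbers $\beta=b_i-c_i$ and $\gamma=\partial_k(c_r-b_r)$ are not zero.

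The equalities $\mu=\partial_k\mu=c_r-b_r=0$ are three conditions on
$(k,R_1,R_2)$, so the radius ratio need not be tuned. If CCF has a growing
mode at $R^0$, as it does when $\mu=0\neq\partial_k\mu$, then all flows of
small amplitude are unstable by continuity. Thus (H1) singles out the case in
which stability is in question. We have not computed the coefficients;
numerical indications for the hypotheses are listed in \cite{evidence}. We put
\begin{equation}
\ell=\beta/v,\qquad N=d_r+b_id_i,\qquad \delta=S+|k-k_0|+|q|+|R-R^0| .
\end{equation}
The inequality $N>0$ is Newell's stability condition for a single wave.

{\it Existence of the two-wave states} ---
Insert (\ref{phases}) into the NSE. The unknown $X$ consists of the no-slip
velocity deviation from CCF (in $H^2$), a periodic pressure of zero mean (in
$H^1$), and a constant axial pressure gradient. The equations ${\cal G}(X)=0$
are the momentum balance, the continuity equation with its mean removed, and
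the flux condition. The map $\cal G$ is analytic, and its linearization is a
compact perturbation of the Stokes operator. At the exchange point the mode
$e^{i(j\theta_A+l\theta_B)}$ has wave numbers $(j+l)M$ and $(j-l)k_0$. By
(H1), $\zeta_A,\zeta_B$ and their conjugates therefore span both the kernel
and a complement of the range. The implicit function theorem gives a unique
small $X$ with prescribed critical components $A,B$ such that
\begin{equation}\label{LS}
{\cal G}(X)=AF_A\zeta_A+BF_B\zeta_B+{\rm c.c.}
\end{equation}
By invariance under phase shifts, $F_A$ and $F_B$ are analytic in
$x,y,\omega_{A,B},k_{A,B},R$. At $x=y=0$, $F_A$ equals
$i\omega_A+\sigma(k_A,R)$ times a nonvanishing analytic factor, which we
divide out. Then
\begin{equation}
F_A=i\omega_A+\sigma(k_A,R)-bx-cy+O(S^2),
\end{equation}
where $b,c$ reduce to the Landau coefficients for neutral waves with $q=0$.
Reflection in $z$ gives $F_B$.

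We solve ${\rm Im}\,F_A={\rm Im}\,F_B=0$ for
$\omega_j=\Omega_j(x,y,k_A,k_B,R)$ and call the remaining real parts $f_j$.
Since $\bar f=(f_A+f_B)/2$ has $\partial_S\bar f=-2+O(\delta)$, the equation
$\bar f=0$ determines $S(D,k,q,R)$. We insert this into $g=(f_A-f_B)/2$ and
$\Omega^\pm=(\Omega_A\pm\Omega_B)/2$. The two-wave states are the zeros of $g$
with $|D|<S$. By reflection, $g$ and $\Omega^-$ are odd in $(D,q)$, while $S$
and $\Omega^+$ are even. Hence
\begin{equation}\label{g}
g=h(k,R)\,D+a(k,R)\,q+O\big((|D|+|q|)^3\big),
\end{equation}
with $h=c_r-b_r+O(\mu)$ and $a=\partial_k\mu+O(\mu)$. Below, subscripts
$D,k,q$ on $g$, $h$, $a$, $\Omega^\pm$ denote derivatives. At the exchange
point $h=a=0$, $h_k=\gamma$, and $a_k=-2d_r$. Near it
\begin{equation}\label{Om}
\Omega^-_D=\beta+O(\delta),\quad \Omega^-_q,\Omega^+_k=v+O(\delta),\quad
\Omega^-_k,\Omega^+_D,\Omega^+_q=O(|D|+|q|).
\end{equation}

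{\it Dispersion relation} ---
Take a two-wave state and $\nu=0$, and write
\begin{equation}
\xi=i\kappa,\quad \tau=|s|+|\xi|,\quad w_A=s+v\xi,\quad w_B=s-v\xi,\quad
w_D=s-mv\xi .
\end{equation}
Let ${\cal L}(s,\xi)$ be the linearization of $\cal G$, with
$\partial_t+s$ and $\partial_z+\xi$ acting on the perturbation. For
$\xi\neq0$ the equation ${\cal L}V=0$ is exactly the linearized NSE: the mean
of the continuity equation forces zero flux, and $\xi$ times the mean pressure
plays the role of the constant gradient. In this form $\cal L$ is analytic
also at $\xi=0$.

Prescribe the critical components of $V$ as $A(\rho_A+i\phi_A)$,
$\bar A(\rho_A-i\phi_A)$, and likewise for $B$. For small $\delta$ and $\tau$
there is a unique such $V$ with
\begin{equation}\label{border}
-{\cal L}V=A(e_1+ie_2)\zeta_A+\bar A(e_1-ie_2)\bar\zeta_A
+B(e_3+ie_4)\zeta_B+\bar B(e_3-ie_4)\bar\zeta_B .
\end{equation}
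We divide the four coefficients by the same factors as before, evaluated at
the shifted frequencies and wave numbers, e.g.\ at $(\omega_A+is,k_A-i\xi)$ for
$\zeta_A$. Let $E(s,\xi)$ be the matrix that maps
$(\rho_A,\phi_A,\rho_B,\phi_B)$ to the resulting $(e_1,\dots,e_4)$. The small
eigenvalues are the zeros of $\Delta=\det E$, and the Taylor coefficients of
$E$ in $(s,\xi)$ are real. We need two further properties.

First, phase invariance forces the coupling of an amplitude
$Z'\in\{A,\bar A,B,\bar B\}$ to a different one, $Z$, to carry the factor
$Z\bar Z'$. In our relative variables this factor becomes $|Z'|^2$. So $E$ is
analytic in $x,y$, and $E=E_0+O(\delta)$ uniformly in $m$. The matrix $E_0$
belongs to CCF at the exchange point. It is block diagonal with blocks
\begin{equation}\label{E0}
\begin{pmatrix} w_j-d_r\xi^2 & d_i\xi^2\\ -d_i\xi^2 & w_j-d_r\xi^2
\end{pmatrix}+O(\xi^3),\qquad j=A,B .
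\end{equation}

Second, the lowest order of each column follows from (\ref{LS}).
Differentiating (\ref{LS}) with respect to $|A|$ and $|B|$ gives the $\rho$
columns at $\tau=0$. The $\phi$ columns vanish there, since
${\cal L}(0,0)\partial_{\theta_j}X=0$. Moreover,
\[
{\cal L}(s,\xi)\,\partial_{\theta_A}X
=(-s\partial_{\omega_A}+\xi\partial_{k_A}){\cal G}+O(\tau^2),
\]
with the derivatives of $\cal G$ taken at fixed $X$. Hence
$V=(\partial_{\theta_A}-s\partial_{\omega_A}+\xi\partial_{k_A})X$ solves
(\ref{border}) to first order. The same holds for $B$ with $\xi\to-\xi$. Thus
the lowest orders are differentials of $-F_j$. Passing from $F_j$ to $f_j$ and
$\omega_j-\Omega_j$ multiplies these by a constant real matrix $1+O(S)$, which
we absorb in $E$. The $\rho$ columns at order zero and the $\phi$ columns at
order one are then given by
\begin{equation}\label{ward}
\begin{gathered}
e=(-{\rm d}f_A,\ s\phi_A+{\rm d}\Omega_A,\ -{\rm d}f_B,\
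s\phi_B+{\rm d}\Omega_B),\\
{\rm d}x=2x\rho_A,\quad {\rm d}y=2y\rho_B,\quad {\rm d}k_A=\xi\phi_A,\quad
{\rm d}k_B=-\xi\phi_B .
\end{gathered}
\end{equation}
In particular, the $\rho$ columns at $\tau=0$ are
$2x[(1,b_i,1,c_i)+O(\delta)]$ and $2y[(1,c_i,1,b_i)+O(\delta)]$.

Now expand $\Delta=\Delta_2+\Delta_3+\dots$ in homogeneous polynomials in
$(s,\xi)$. The first is the determinant of (\ref{ward}). Taking sums and
differences of rows and columns and eliminating ${\rm d}S$ gives
\begin{equation}\label{D2}
\Delta_2=4xy\,|\partial_S\bar f|\,Q,\qquad
Q=\det\begin{pmatrix}
-g_D & -g_k\xi & -g_q\xi\\
\Omega^-_D & s+\Omega^-_k\xi & \Omega^-_q\xi\\
\Omega^+_D & \Omega^+_k\xi & s+\Omega^+_q\xi
\end{pmatrix}.
\end{equation}
In $\Delta_3$ at least one $\rho$ column enters at order zero, and terms in
which both do are $O(xy\tau^3)$. With (\ref{E0}) and $xw_B+yw_A=2Sw_D$ we get
\begin{equation}\label{D3}
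\Delta_3=4S\,[w_Aw_Bw_D+O(\delta\tau^3)],\qquad
\Delta_4=w_A^2w_B^2+O(\delta\tau^4),
\end{equation}
uniformly for $-1<m<1$. The higher terms add up to $O(\tau^5)$.

{\it Instability of all CR-SPI} ---
{\bf Result 1.} {\em Under (H1)--(H3) there are $\delta_0,c_0>0$ such that
every CR-SPI with $\delta<\delta_0$ has a sideband mode with}
\begin{equation}\label{rate}
{\rm Re}\,s\ \ge\ c_0\,S^2\,|m|\,(1-m^2).
\end{equation}
No assumption is made on the terms of fifth and seventh order, which decide
the stability at fixed $\lambda$.

To prove this, write $g=D\,H(D^2,k,R)$ for $q=0$. A CR-SPI has $H=0$, so
\[
g_D=O(D^2),\qquad g_k=D\,[\gamma+O(\delta)],\qquad g_q=O(\delta).
\]
The coefficient of $s^2$ in $Q$ is $-g_D=O(D^2)$. By (\ref{Om}) the
coefficient of $s\xi$ is much larger:
\begin{equation}\label{Q11}
g_k\Omega^-_D+g_q\Omega^+_D-g_D(\Omega^-_k+\Omega^+_q)
=D\,[\beta\gamma+O(\delta)] .
\end{equation}
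Let $4S\varepsilon$ be the largest modulus of the three coefficients of
$\Delta_2$. Then $\varepsilon=O(S\delta)$, and by (\ref{Q11}) $\varepsilon$ is
at least a constant times $xy|D|/S=S^2|m|(1-m^2)$.

Take any sequence of CR-SPI with $\delta\to0$. Along a subsequence $m$
converges, and $\Delta(\varepsilon u,i\varepsilon)/(4S\varepsilon^3)$
converges locally uniformly in $u$ to
\begin{equation}
P(u)=(u^2+v^2)(u-imv)+ip_1u-p_2 ,
\end{equation}
with real $p_1,p_2$ and $\max(|p_1|,|p_2|)=1$. Indeed, the $s^2$ term of
$\Delta_2$ drops out by (\ref{Q11}), and the terms beyond $\Delta_3$ contribute
$O(\varepsilon/S)=O(\delta)$.

The roots of $P$ have the imaginary sum $imv$. If none had a positive real
part, all would be imaginary. The coefficient of $u$ would then be real and
the constant term imaginary, which means $p_1=p_2=0$. So $P$ has a root with
${\rm Re}\,u>0$. By Hurwitz's theorem $\Delta(s,i\varepsilon)$ has a zero with
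${\rm Re}\,s/\varepsilon$ bounded below by a positive constant along the
subsequence. As the sequence was arbitrary, (\ref{rate}) follows.

Physically, a slight local change of $\lambda$ moves the flow across the thin
existence stripe of CR-SPI. This changes $D$ strongly, hence also
$\omega_A-\omega_B\approx2\beta D$, and the gradient of this frequency
difference acts back on $\lambda$.

{\it Wave number dependence of the stability} ---
For a general two-wave state define the rates
\begin{equation}\label{Gam}
\Gamma_A=\ell y\,(g_q+g_k),\qquad \Gamma_B=\ell x\,(g_q-g_k),\qquad
\Gamma_D=\frac{2xy}{S}\,g_D-\Gamma_A-\Gamma_B .
\end{equation}
They belong to modulations that travel with the velocities $v$, $-v$, and
$-mv$, respectively.

{\bf Result 2.} {\em Assume (H1) and (H2), fix $C>1$, and consider two-wave
states with $\delta\le CS$ and $|m|\le1-1/C$. For small enough $S$:

(a) The state is unstable if $N<0$ or $\max_j\Gamma_j\ge S^2/C$.

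(b) It is stable if $N>0$ and $\max_j\Gamma_j\le-S^2/C$.

(c) Let $N>0$, $|\Gamma_j|\ge S^2/C$ for all $j$, and $\max_j\Gamma_j>0$. Then
growing modes occur for $\nu=0$, $0<|\kappa|<\kappa_c$ and not for
$|\kappa|>\kappa_c$, where, up to a relative error $O(S)$ in either statement,}
\begin{equation}\label{kc}
\kappa_c^2=\max\left\{\frac{\Gamma_A}{N},\ \frac{\Gamma_B}{N},\
\frac{4S\,\Gamma_D}{(1-m^2)v^2}\right\}.
\end{equation}
Since $\Gamma_j=O(S^2)$ and $C$ is arbitrary, (a) and (b) fix the stability
boundaries to leading order. The proof has four steps.

({\em 1}) {\em Reduction to $\Delta$.} The parameters $(\nu,\kappa)$ range
over a compact set, and the energy estimate confines eigenvalues with
${\rm Re}\,s\ge0$ to a bounded set. By (H1) and continuity, modes that do not
decay have $\nu=0$ and $\tau\to0$ as $S\to0$. They are therefore among the
four small zeros of $\Delta$. These depend continuously on $\kappa$ and are all
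damped at a small fixed $|\kappa|=\kappa_0$. From (\ref{Om}) we have
$Q=-g_Dw_Aw_B+\beta\xi(g_ks-g_qv\xi)+O(S^2\tau^2)$, so that
\begin{equation}\label{D2b}
\Delta_2=-4S\,(\Gamma_Aw_Bw_D+\Gamma_Bw_Aw_D+\Gamma_Dw_Aw_B)+O(S^4\tau^2).
\end{equation}
This is checked by comparing the two quadratic forms on the three lines
$w_A=0$, $w_B=0$, and $\xi=0$. Any two of the $w_j$ are independent, so at
least two of them are always comparable to $\tau$.

({\em 2}) {\em The range $S\ll\tau\ll1$.} Let $|w_B|\ge|w_A|$; the other case
is symmetric. The $B$ block of $E$ has an inverse of size $O(1/\tau)$. The
off-diagonal blocks are $O(S)$, and $O(S\tau)$ in their $\phi$ columns.
Eliminating the $B$ block shows that $-w_A$ must be an eigenvalue of
\[
\begin{pmatrix}2x+d_r\kappa^2 & -d_i\kappa^2\\
2b_ix+d_i\kappa^2 & d_r\kappa^2\end{pmatrix},
\]
up to errors $o(S+\tau^2)$ in the first column and $o(\tau^2)$ in the second.
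Hence $w_A=o(\tau)$, $\tau=O(|\kappa|)$, and
\begin{equation}\label{quad}
\begin{gathered}
w_A^2+Tw_A+\Theta=0,\qquad T=2(x+d_r\kappa^2)[1+o(1)],\\
\Theta=\kappa^2\,[2Nx+|d|^2\kappa^2+o(S+\kappa^2)] .
\end{gathered}
\end{equation}
If $N<0$, choose $\kappa^2=|N|x/|d|^2$. The limiting equation for $w_A/x$ has a
positive root, and Hurwitz's theorem gives instability. If $N>0$, then $T$ and
$\Theta$ are positive up to factors $1+o(1)$, and $\Theta=O(T^2)$. For
imaginary $s$, the imaginary part of (\ref{quad}) gives $w_A=o(\Theta/T)$. Its
real part then gives ${\rm Re}\,\Theta=o(\Theta)$, which is impossible. So for
$N>0$ all neutral modes have $\tau=O(S)$.

({\em 3}) {\em Neutral modes with $0<\tau=O(S)$.} For imaginary $s$ and $\xi$
the odd and even parts of $\Delta$ vanish separately. The odd part gives
$w_Aw_Bw_D=O(S\tau^3)$. Thus one $w_j$ is $O(S\tau)$, and $\tau=O(|\kappa|)$.
The even part gives $\Delta_2+\Delta_4=O(S^2\kappa^4)$.

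For $j=D$ we have $w_Aw_B=(1-m^2)v^2\kappa^2[1+O(S)]$. Equations (\ref{D3})
and (\ref{D2b}) then yield
\begin{equation}\label{nD}
(1-m^2)v^2\kappa^2\,[1+O(S)]=4S\,\Gamma_D+O(S^4).
\end{equation}

For $j=A$ we need $\Delta_4$ to order $S$. Expand each column of $E$ in powers
of $(s,\xi)$. A column of order zero supplies a factor $S$. So does a $\rho_A$
or $\phi_A$ column of order one, because $w_A=O(S\tau)$. The only term of total
order four with fewer than two such factors has the column orders $(0,2,1,1)$.
Therefore
\[
\Delta_4=2Nx\kappa^2w_B^2+O(S^2\kappa^4)=-8Nxv^2\kappa^4+O(S^2\kappa^4).
\]
Also $\Delta_2=8xv^2\Gamma_A\kappa^2+O(S^4\kappa^2)$. The case $j=B$ is
symmetric, so
\begin{equation}\label{nA}
N\kappa^2=\Gamma_j+O(S^3),\qquad j=A,B .
\end{equation}

Under the conditions of (b), neither (\ref{nD}) nor (\ref{nA}) can hold. No
zero then reaches the imaginary axis as $|\kappa|$ decreases from $\kappa_0$,
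except at $s=\kappa=0$. There the zero is exactly double by (\ref{D2b}), and
it represents the two phase shifts. This proves (b). The same argument
excludes growth for $|\kappa|>\kappa_c$ in (c).

({\em 4}) {\em Growing modes.} On the scale $\tau=O(S^2)$,
\begin{equation}\label{three}
\frac{\Delta}{4S}=w_Aw_Bw_D\left(1-\frac{\Gamma_A}{w_A}-\frac{\Gamma_B}{w_B}
-\frac{\Gamma_D}{w_D}\right)+O(S^7).
\end{equation}
Take $\kappa=\Lambda S^2$ with a large fixed $\Lambda$. For each $j$ the cubic
has a simple root with $w_j=\Gamma_j+O(S^2/\Lambda)$, and by Rouch\'e's theorem
so has $\Delta$. Since ${\rm Re}\,w_j={\rm Re}\,s$, this completes (a).

For (c), follow the growing zero whose index $j$ realizes the maximum in
(\ref{kc}). By (\ref{nD}) and (\ref{nA}) it cannot become neutral for
$0<\kappa\le\Lambda S^2$. For larger $\kappa$, and as long as it does not
decay,
\[
0=\Delta=w_Aw_B\,(w_Aw_B+4Sw_D)+\epsilon\,\tau^3(\tau+S),
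\]
with $\epsilon\to0$ as $S\to0$ and $\Lambda\to\infty$. The bracket equals
$w_Aw_B(1+2x/w_A+2y/w_B)$, and the last factor has real part at least $1$.
Hence $w_Aw_B/\tau^2$ is small if $\tau/S$ is bounded below, and
$w_Aw_Bw_D/\tau^3$ is small if $\tau/S$ is small. In either case the zero lies
in one of the three disjoint sectors $|w_l|\ll\tau$. By continuity it stays in
sector $j$ until it becomes neutral. By step ({\em 3}) this happens only at
$\kappa_c$, which proves (c).

As a check, for RIB the conditions $\Gamma_D=0$ and $N\kappa^2=\Gamma_A$ agree
with the limit $b_r\to c_r$ of Eqs.~(14) and (44) in the preprint version of
\cite{RK00}.

{\it Phase diagram for long systems} ---
We now assume $N>0$ and that $\mu$, $\partial_k\mu$, and $c_r-b_r$ are
independent functions of $(k,R_1,R_2)$. Then $S\approx\mu/2$, $a$, and $h$ can
serve as control parameters. We take $a,h,q=O(S)$ and give all boundaries to
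leading order. By (\ref{g}), two-wave states obey $hD+aq=O(S^3)$. The
conditions $\Gamma_j<0$ become
\begin{equation}\label{window}
|\ell g_k|<-\ell a<-(1-m^2)\,h-m\ell g_k,\qquad g_k=\gamma D-2d_rq .
\end{equation}
This has three consequences.

({\em i}) {\em Stable mixed states are detuned.} Put $K=h/(\ell a)$, so that
$q=-K\ell D$. Dividing (\ref{window}) by $-\ell a>0$ gives
$(1-m^2)K>1-|m|$. Every stable state of Result 2(b) therefore has $h<0$ and
\begin{equation}\label{split}
k_A-k_B=-K\,\frac{b_i-c_i}{v}\,\big(|A|^2-|B|^2\big)+O(S^2),\qquad
K>\frac{1}{1+|m|} .
\end{equation}
Such states exist for every amplitude ratio. Given $m$, choose any
$K>1/(1-m^2)$ and set $-\ell a=\Lambda S$, $h=-K\Lambda S$. The implicit
function theorem, applied to $g/S^2$, gives a solution with
$q=-K\ell D+O(S^2)$. Its $g_k=(\gamma+2d_rK\ell)D$ does not depend on
$\Lambda$, so (\ref{window}) holds for large $\Lambda$.

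({\em ii}) {\em A gap separates stable SPI from stable RIB.} For RIB,
(\ref{window}) reads $0<-\ell a<-h$. A SPI of wave number $k$ has $y=0$,
$D=S$, and $f_A=0$. The equation $F_B=0$, solved for complex $\omega_B$, is the
eigenvalue problem for a weak opposite spiral of wave number $k-2q$. The
growth rate is $f_B[1+O(S)]$. As $f_B=O(S^2)$, the intensity $S$ differs from
the solution of $\bar f=0$ by $O(S^2)$, which changes $f_A-f_B$ by $O(S^3)$.
Using (\ref{g}) at the mean wave number $k-q$ we find
\[
f_B=-2\,[hS+(a-\gamma S)q+2d_rq^2]+O(S^3).
\]
Maximize this over $q$ and use Results 1 and 2(a). It follows that SPI, RIB,
and CR-SPI of wave number $k$, where they exist, are all unstable for
\begin{equation}\label{gap}
-|\ell a|<h<\frac{(a-\gamma S)^2}{8d_rS}.
\end{equation}
Since $\gamma\neq0$, the width of this gap is at least a constant times $S$,
so no choice of wavelength closes it. The CR-SPI stripe, in contrast, lies
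within $h=O(S^2)$.

({\em iii}) {\em CR-SPI survive only below a critical length.} For them
\begin{equation}
\Gamma_A=\ell y\,(a+\gamma D),\qquad \Gamma_B=\ell x\,(a-\gamma D),\qquad
\Gamma_D=-\Gamma_A-\Gamma_B ,
\end{equation}
up to $O(S^3)$. A periodic system whose length $L$ is a multiple of $\lambda$
admits $\kappa\in(2\pi/L)\mathbb Z$. Under the conditions of Result 2(c), a
CR-SPI that is stable at fixed $\lambda$ thus loses stability at
$L_c=2\pi/\kappa_c$. This length scales as $\mu^{-1}$ if $\Gamma_A$ or
$\Gamma_B$ is positive, and as $\mu^{-3/2}$ otherwise.

{\it Finite amplitudes and backwards bifurcating O-CR-SPI} ---
Part of the mechanism needs neither small amplitudes nor (H1)--(H3). Similar
effects are known at drift bifurcations \cite{FDT91} and at folds of single
wave trains \cite{RS07}. Consider a flow with $n$ phases. For RIB $n=2$, and
for O-CR-SPI the phase of the modulation makes $n=3$. The linearized NSE are
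Fredholm of index zero on functions periodic in all phases. Reduction to the
kernel again gives a real analytic $\Delta(s,\xi)$. It has no terms of degree
below $n$, since the kernel contains the $n$ phase modes.

Suppose that exactly one further eigenvalue vanishes, so that
$\Delta(s,0)=s^{n+1}+\dots$ after normalization. {\em Then the flow is
unstable unless $\Delta_n$ vanishes identically.} Indeed, let
$ps^{n-j}\xi^j$ be the nonzero term of $\Delta_n$ with the smallest $j$, so
$j\ge1$. With $s=\kappa^{j/(j+1)}u$ and $\kappa\to0^+$, the rescaled $\Delta$
tends to $u^{n-j}(u^{j+1}+pi^j)$. For $j=1$ one root of $u^2=-ip$ has a
positive real part. For $j\ge2$ the same is true of one of the $j+1$ equally
spaced roots. Hurwitz's theorem gives a growing mode, and it persists for all
neighbouring flows.

This applies to the junction of RIB and CR-SPI at any amplitude. It also
applies to the turning point of a backwards bifurcating O-CR-SPI branch like
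that found in \cite{PLH08}. In both cases reflection, combined for O-CR-SPI
with a shift by half a period, makes $\Delta$ even in $\xi$. So $j=2$ and the
growth rate is proportional to $|\kappa|^{2/3}$. Unless the single coefficient
$p$ happens to vanish, O-CR-SPI in an unbounded annulus cannot be stable all
the way to the turning point.

{\it Conclusion} ---
Near a generic exchange point no choice of $\lambda$ makes CR-SPI stable in an
unbounded annulus without net flow. The sequence
SPI~$\to$~CR-SPI~$\to$~RIB is a property of sufficiently short systems. In
long ones it is interrupted by the gap (\ref{gap}), and the stable mixed states
are detuned cross-spirals obeying (\ref{window}) and (\ref{split}). These
statements concern linear stability in the bulk. They do not determine the
nonlinear outcome of the instability or the effect of wave reflection at lids.
Whether the parameters of \cite{PLH08} lie within their asymptotic range has to
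be decided numerically.

\begin{thebibliography}{99}
\bibitem{abbreviations}
Abbreviations: CCF, circular Couette flow; NSE, Navier-Stokes equations; SPI,
spirals; RIB, ribbons; CR-SPI, cross-spirals; O-CR-SPI, oscillating
cross-spirals.
\bibitem{CI94}
P. Chossat and G. Iooss, {\em The Couette-Taylor Problem} (Springer, 1994).
\bibitem{K86}
E. Knobloch, Contemp. Math. {\bf 56}, 193 (1986).
\bibitem{GR87}
M. Golubitsky and M. Roberts, J. Differential Equations {\bf 69}, 216 (1987).
\bibitem{PLH06}
A. Pinter, M. L\"ucke, and Ch. Hoffmann, Phys. Rev. Lett. {\bf 96}, 044506
(2006).
\bibitem{PLH07}
A. Pinter, M. L\"ucke, and Ch. Hoffmann, arXiv:0708.4357.
\bibitem{PLH08}
A. Pinter, M. L\"ucke, and Ch. Hoffmann, arXiv:0803.3898.
\bibitem{CFT85}
P. Coullet, S. Fauve, and E. Tirapegui, J. Physique Lett. {\bf 46}, 787 (1985).
\bibitem{KD90}
E. Knobloch and J. De Luca, Nonlinearity {\bf 3}, 975 (1990).
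\bibitem{RK00}
H. Riecke and L. Kramer, Physica D {\bf 137}, 124 (2000);
arXiv:patt-sol/9805005.
\bibitem{BI26}
D. Bian and G. Iooss, arXiv:2608.10951.
\bibitem{M97}
A. Mielke, Commun. Math. Phys. {\bf 189}, 829 (1997).
\bibitem{flux}
Travelling waves with zero flux need a mean axial pressure gradient; see
W.~S. Edwards {\em et al.}, Eur. J. Mech. B {\bf 10}, 205 (1991). Simulations
with periodic pressure allow a net flow, which changes $b$ and $c$. All
coefficients and results here refer to zero flux.
\bibitem{evidence}
For radius ratio $0.5$ and $M=2$, the state that is stable at onset changes
from RIB to SPI between $\lambda=1.2$ and $1.3$, with both bifurcating
forwards \cite{PLH08}. So $c_r-b_r$ changes sign with the wavelength. The fits
in \cite{PLH06} give $b_i$ and $c_i$ of opposite signs. In the narrow gap
limit, a supercritical point with $b_r=c_r$ at the critical wave numbers was
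found at a rotation ratio of about $-0.848$ \cite{BI26}. These findings
motivate (H1)--(H3) but do not verify them for a particular closed annulus.
\bibitem{FDT91}
S. Fauve, S. Douady, and O. Thual, J. Phys. II {\bf 1}, 311 (1991).
\bibitem{RS07}
J. D. M. Rademacher and A. Scheel, Int. J. Bifurcation Chaos {\bf 17}, 2679
(2007). The coupling of phases to a slowly relaxing mode also underlies
Eq.~(\ref{three}). The requirement that all $\Gamma_j$ be negative is a form of
the subcharacteristic condition of G.~B. Whitham, {\em Linear and Nonlinear
Waves} (Wiley, 1974), Chap.~10. For its use in the stability theory of
periodic waves see M.~A. Johnson, P. Noble, L.~M. Rodrigues, and K. Zumbrun,
arXiv:1202.6402.
\end{thebibliography}
\end{document}
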